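\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\mk}{mk}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
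\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Burnside rings do not determine tables of marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite groups, two of them of order $3200$, with isomorphic Burnside rings and non-isomorphic tables of marks, answering a question of Kimmerle. In fact, the Burnside ring determines neither the poset of conjugacy classes $\Sub(G)/G$ nor the lattice of homotopy classes of $G$-$N_\infty$ operads.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Burnside ring $B(G)$ of a finite group $G$ is the Grothendieck ring of finite $G$-sets. By a theorem of Segal~\cite{segal}, it is also the zeroth homotopy group of the $G$-equivariant sphere spectrum. One usually computes with it through the \emph{table of marks}, which is the matrix of fixed point counts $|(G/H)^K|$ indexed by the poset $\Sub(G)/G$ of conjugacy classes of subgroups. The table determines the ring, and its pattern of zeros determines the poset.

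In~\cite{thevenaz}, Th\'evenaz showed that $B(G)$ does not determine $G$, by finding non-isomorphic groups $(C_p)^2\rtimes C_q$ with the same table of marks. Further pairs appear in~\cite{brandl,hmrv}, and Boltje--Garc\'ia extended Th\'evenaz's result to fibered Burnside rings~\cite{boltje}. In every earlier pair that we know of, the rings agree because the tables do. The question of whether this is forced goes back to Kimmerle~\cite{kimmerle} and is recorded as open in~\cite{hmrv}. To our knowledge it has remained open since.

\begin{question}\label{q:main}
Do finite groups with isomorphic Burnside rings have isomorphic tables of marks?
\end{question}

There is a good deal of evidence for a positive answer. Raggi-C\'ardenas and Valero-Elizondo proved that if $B(G)\cong B(G')$, then the conjugacy classes of solvable subgroups of $G$ and $G'$ can be matched so as to preserve orders and class sizes~\cite{rv04}. The two groups also have the same number of elements of each order~\cite{klr,lishi}, and they are isomorphic if one of them is Abelian, Hamiltonian or minimal simple~\cite{rv05}. On the other hand, Burnside rings can have automorphisms which do not preserve marks~\cite{nicolson,kr}. This does not decide the question, which asks only for some isomorphism of tables.

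In this paper we show that the answer is no. Our examples are related to the work of Balchin--MacBrough--Ormsby on $N_\infty$ operads~\cite{bmo}. They found that passing from $\Sub(G)$ to $\Sub(G)/G$ loses information exactly when two subgroups of some $H\leqslant G$ are conjugate in $G$ but not in $N_G(H)$, and they call such a group \emph{lossy}. Their aim is to avoid this loss. Some of our groups exhibit it in varying amounts, in a part of $\Sub(G)/G$ where the Burnside ring cannot detect it.

To see how the ring can overlook part of the poset, take $G=\mathfrak S_3$. Then $B(G)$ consists of the integer-valued functions $f$ on $\Sub(G)/G$ with
\[
f(1)\equiv f(C_2),\quad f(C_3)\equiv f(\mathfrak S_3)\pmod 2,\qquad f(1)\equiv f(C_3)\pmod 3.
\]
Three edges of the Hasse diagram appear here. The fourth, $C_2<\mathfrak S_3$, is not a normal inclusion and contributes no congruence. This suggests looking for a piece of $\Sub(G)/G$ which is attached mostly by such edges, and reattaching it elsewhere.

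For example, consider the group of order $128$
\[
Q=\gen{s\mid s^4=1}\times\gen{t,u\mid t^{16}=u^2=1,\ utu^{-1}=t^9}.
\]
Let $G^\pm=\FF_5^2\rtimes Q$, where the generators act by
\begin{equation}\label{eq:small}
s\mapsto\diag(\pm2,2),\qquad t\mapsto\diag(1,3),\qquad u\mapsto\diag(1,4).
\end{equation}
The elements of $Q$ which act as scalars form the subgroups $S^+=\gen{t^2u,s}$ and $S^-=\gen{t^2u,su}$, both isomorphic to $C_8\times C_4$. Sorting the subgroups of $G^\pm$ by their intersection with $P=\FF_5^2$ gives Figure~\ref{fig:shape}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,draw=black,inner sep=0pt,minimum size=6pt}]
\node[dot,fill=black,label=below:{$0$}] (b) at (0,0) {};
\node[dot,fill=black,label=left:{$P_1$}] (l) at (-1.6,1) {};
\node[dot,fill=red!80,label=right:{$\ell$}] (m) at (0,1) {};
\node[dot,fill=black,label=right:{$P_2$}] (r) at (1.6,1) {};
\node[dot,fill=black,label=above:{$P$}] (t) at (0,2) {};
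\draw[thin,black!30] (b)--(l) (b)--(m) (b)--(r) (t)--(l) (t)--(m) (t)--(r);
\end{tikzpicture}
\caption{The shape of $\Sub(G^\pm)/G^\pm$. Each black node is a coordinate subspace and carries a copy of $\Sub(Q)/Q$. The red node is the class of the other four lines and carries a copy of $\Sub(S^\pm)$.}\label{fig:shape}
\end{figure}

Every subgroup of $S^+$ is normal in $Q$, whereas $S^-$ contains the distinct conjugate subgroups $\gen{su}$ and $\gen{sut^8}$. The poset records this fusion in the edges leaving the red node. The Burnside ring turns out to depend only on $S^\pm$ as an abstract group containing $\gen{t^2u}$, so it is the same for both signs. This is the smallest case of our main theorem.

\begin{mainthm}[Theorems~\ref{thm:lossy} and~\ref{thm:lossless}, Proposition~\ref{prop:count}, Corollary~\ref{cor:operads}]\leavevmode
\begin{enumerate}
\item The groups $G^+$ and $G^-$ of order $3200$ have isomorphic Burnside rings, but the table of marks of $G^+$ has exactly two more non-zero entries than that of $G^-$.
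\item Let $k\geqslant1$, and let $p,q$ be primes with $p\equiv1\pmod{q^{2k}}$. There are $k+1$ groups of order $p^2q^{7k}$ with isomorphic Burnside rings whose posets $\Sub(G)/G$ are pairwise non-isomorphic. Their lattices of homotopy classes of $N_\infty$ operads are also pairwise non-isomorphic.
\item Let $p,q$ be primes with $q\geqslant5$ and $p\equiv1\pmod q$. There are $(q-1)/2$ lossless groups of order $p^2q^4$ with isomorphic Burnside rings and isomorphic posets $\Sub(G)/G$ whose tables of marks are pairwise non-isomorphic.
\end{enumerate}
\end{mainthm}

All of these groups are metabelian and supersolvable, and they have odd order when $q$ is odd. The proofs use no machine computation.

In Section~\ref{sec:general} we recall the background on Burnside rings and describe the conjugacy classes of subgroups in our groups. Section~\ref{sec:switch} gives a criterion for two of the groups to have isomorphic Burnside rings, together with a way of telling their posets and tables apart. We apply these in Section~\ref{sec:examples} and turn to $N_\infty$ operads in Section~\ref{sec:operads}. We close in Section~\ref{sec:pgroups} with the case of $p$-groups, which our method does not reach.

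\subsection*{Conventions}
\begin{itemize}
\item All groups are finite, and ${}^gH:=gHg^{-1}$.
\item $[H]$ is the conjugacy class of $H\leqslant G$, and $[K]\leqslant[H]$ means that some conjugate of $K$ lies in $H$.
\item A \emph{section} of $G$ is a quotient $H/K$ with $K\trianglelefteq H\leqslant G$.
\item $\Phi(Q)$ is the Frattini subgroup of $Q$.
\end{itemize}

\section{Burnside rings and conjugacy data}\label{sec:general}

In this section we recall how the Burnside ring is assembled from sections of prime power order. We then introduce the groups to which this description will be applied.

\subsection{General results}

We refer to~\cite[Chapter 1]{tomdieck} for background on Burnside rings.

\begin{defn}
For $K,H\leqslant G$, the \emph{mark} of $K$ on $G/H$ is $\mk([K],[H])=|(G/H)^K|$. An \emph{isomorphism of tables of marks} is a bijection $\theta\colon\Sub(G)/G\to\Sub(G')/G'$ with $\mk(\theta\xi,\theta\eta)=\mk(\xi,\eta)$ for all classes $\xi,\eta$.
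\end{defn}

We have $\mk(\xi,\eta)\neq0$ if and only if $\xi\leqslant\eta$. Thus an isomorphism of tables of marks is in particular an isomorphism of posets.

By Burnside's theorem, sending a $G$-set $T$ to the function $K\mapsto|T^K|$ embeds $B(G)$ in the ring of all functions $\Sub(G)/G\to\Z$. We identify $B(G)$ with its image, which is the additive span of the functions $\mk(-,[H])$. For instance, $B(C_p)$ is cut out by the congruence $f(1)\equiv f(C_p)\pmod p$. Given a function $f$ and a section $H/K$, we write $f_{H/K}$ for the function $L/K\mapsto f(L)$ on the subgroups of $H/K$.

The next lemma is a standard form of Dress's congruences. We include the proof since everything below depends on it.

\begin{lemma}\label{lem:dress}
Let $f\colon\Sub(G)/G\to\Z$ be a function.
\begin{enumerate}
\item If $f\in B(G)$, then $f_{H/K}\in B(H/K)$ for every section $H/K$.
\item If $f_{H/K}\in B(H/K)$ for every section of prime power order, then $f\in B(G)$.
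\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ comes from a $G$-set $T$, then $f_{H/K}$ comes from the $H/K$-set $T^K$. This proves (1).

Suppose that $f\neq0$ satisfies the hypothesis of (2). The orbit counting lemma gives
\[
\sum_{hK\in H/K}f(\gen{h}K)\equiv0\pmod{[H:K]}
\]
for every section of prime power order. Choose $K$ of largest order with $f(K)\neq0$, so that the sum reduces to $f(K)$. Letting $H/K$ run through the Sylow subgroups of $N_G(K)/K$, we see that $f(K)$ is divisible by $[N_G(K):K]=\mk([K],[K])$. We may therefore subtract an integer multiple of $\mk(-,[K])$ to make $f$ vanish at $[K]$. This preserves the hypothesis by (1), and the only other values that change are at subgroups of smaller order. After finitely many such steps we reach the zero function.
\end{proof}

We will also use the following notion from~\cite{bmo}.

\begin{defn}
A group $G$ is \emph{lossless} if, for every $H\leqslant G$, any two subgroups of $H$ which are conjugate in $G$ are conjugate in $N_G(H)$. Otherwise $G$ is \emph{lossy}.
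\end{defn}

\subsection{A family of groups}

As in Th\'evenaz's examples, our groups come from a pair of characters acting on a plane. The difference is that the two characters are independent and may have a large common kernel.

\begin{defn}\label{defn:family}
Fix an integer $n\geqslant2$, a group $Q$ with a surjective homomorphism $(x,y)\colon Q\to(\Z/n)^2$, a prime $p\equiv1\pmod n$ not dividing $|Q|$, and an element $\zeta\in\FF_p^\times$ of order $n$. Let $P=\FF_p^2$. For $a\in(\Z/n)^\times$ we define
\[
G_a=P\rtimes Q,\qquad\text{where $g\in Q$ acts by }\diag\bigl(\zeta^{a\,x(g)},\zeta^{y(g)}\bigr).
\]
We also define the normal subgroups of $Q$
\[
X=\ker x,\qquad Y=\ker y,\qquad S_a=\ker(y-ax),\qquad Z=X\cap Y.
\]
\end{defn}

Let $P_1$ and $P_2$ be the two axes of $P$. Then $X$ is the centralizer of $P_1$ in $Q$, $Y$ is the centralizer of $P_2$, and $S_a$ consists of the elements acting as scalars. Since $a$ is a unit,
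\begin{equation}\label{eq:meet}
X\cap S_a=Y\cap S_a=Z.
\end{equation}

We call $0,P_1,P_2,P$ the \emph{coordinate subspaces}, and we call the remaining lines \emph{oblique}. An element $g\in Q$ multiplies the slope of an oblique line by $\zeta^{y(g)-ax(g)}$. Hence every oblique line has stabilizer $S_a$, and the $Q$-orbits of oblique lines correspond to the cosets of $\gen\zeta$ in $\FF_p^\times$. These orbits do not depend on $a$, and $X$ is already transitive on each of them. We fix a set $\Lambda$ of orbit representatives.

As is done for metacyclic Frobenius groups in~\cite{bmo}, we label a subgroup by its intersection with the normal Hall subgroup and its image in the complement. The notation $UR$ will always mean that $U\leqslant P$, that $R\leqslant Q$, and that $R$ normalizes $U$.

\begin{lemma}\label{lem:classes}
Every subgroup of $G_a$ is conjugate to one of the form $UR$. Moreover, $[U'R']\leqslant[UR]$ if and only if there is some $g\in Q$ with ${}^gU'\leqslant U$ and ${}^gR'\leqslant R$.
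\end{lemma}
\begin{proof}
Given $H\leqslant G_a$, put $U=H\cap P$ and $R=HP\cap Q$. By the Schur--Zassenhaus theorem, $U$ has a complement in $H$. This complement and $R$ are both complements to $P$ in $HP$, so by the same theorem they are conjugate under an element of $P$. That element centralizes $U$, and so it conjugates $H$ to $UR$.

Next, suppose that ${}^{vg}(U'R')\leqslant UR$ with $v\in P$ and $g\in Q$. Intersecting with $P$ gives ${}^gU'\leqslant U$, and projecting to $Q$ gives ${}^gR'\leqslant R$. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:classes}
The elements of $\Sub(G_a)/G_a$ are, without repetition,
\begin{itemize}
\item the \emph{straight classes} $[UR]$, for $U$ a coordinate subspace and $[R]\in\Sub(Q)/Q$;
\item the \emph{oblique classes} $[\ell R]$, for $\ell\in\Lambda$ and $[R]\in\Sub(S_a)/S_a$.
\end{itemize}
\end{corollary}

In particular, the straight classes with $U=0$ form a copy of the poset $\Sub(Q)/Q$ inside $\Sub(G_a)/G_a$.

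\section{Switching criteria}\label{sec:switch}

By Corollary~\ref{cor:classes}, changing $a$ leaves the straight classes alone and moves the oblique ones. In this section we compare the effect of this move on the Burnside ring with its effect on the poset and the table of marks. We start with the ring.

\begin{prop}\label{prop:member}
A function $f\colon\Sub(G_a)/G_a\to\Z$ lies in $B(G_a)$ if and only if the following conditions hold.
\begin{itemize}
\item[(B1)] For each coordinate subspace $U$, the function $R\mapsto f(UR)$ lies in $B(Q)$.
\item[(B2)] For each $\ell\in\Lambda$, the function $R\mapsto f(\ell R)$ lies in $B(S_a)$.
\item[(B3)] For each $R\leqslant Z$, the function $U\mapsto f(UR)$ lies in $B(P)$.
\item[(B4)] For each $R\leqslant X$, we have $f(R)\equiv f(P_1R)$ and $f(P_2R)\equiv f(PR)$ modulo $p$. The same holds for each $R\leqslant Y$ with $P_1$ and $P_2$ exchanged.
\end{itemize}
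\end{prop}
\begin{proof}
Each condition says that $f_{H/K}\in B(H/K)$ for certain sections. These are $UQ/U$ in (B1), $\ell S_a/\ell$ in (B2), and $PR/R$ in (B3). In (B4) they are the sections $P_1R/R$ and $PR/P_2R$ of order $p$ for $R\leqslant X$, and their analogues for $R\leqslant Y$. So the conditions are necessary by Lemma~\ref{lem:dress}(1). For sufficiency, by both parts of that lemma, it is enough to show that every non-trivial section $H/K$ of prime power order is conjugate to a section of one of those just listed.

After conjugating, we may assume that $H=UR$, where $U$ is a coordinate subspace or belongs to $\Lambda$. If $p\nmid[H:K]$, then $U\leqslant K$, and so $H/K$ is a section of one of the groups in (B1) or (B2).

Suppose instead that $H/K$ is a $p$-group. Then $R\leqslant K$, so $K=VR$ with $V=K\cap P<U$. If $R\leqslant Z$, then $H/K$ is a section of $PR/R$, so assume that $R\not\leqslant Z$. As $[U,R]\leqslant K\cap P=V$, the group $R$ acts trivially on $U/V$. The composition factors of the $R$-module $P$ are $P_1$ and $P_2$, so $R\leqslant X$ or $R\leqslant Y$.

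In the first case $R$ acts non-trivially on $P_2$, and by \eqref{eq:meet} it normalizes no oblique line. Therefore $(V,U)$ is $(0,P_1)$ or $(P_2,P)$, and $H/K$ appears in (B4). The second case is the same with the axes exchanged.
\end{proof}

The group $S_a$ enters these conditions only through its own Burnside ring and through the subgroups of $Z$. Its position inside $Q$ plays no role, which leads to our main tool.

\begin{theorem}\label{thm:switch}
Let $a,b\in(\Z/n)^\times$. If there is an isomorphism $\alpha\colon S_a\to S_b$ which is the identity on $Z$, then $B(G_a)\cong B(G_b)$ as rings.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:classes}, there is a bijection $\sigma\colon\Sub(G_a)/G_a\to\Sub(G_b)/G_b$ given by
\[
\sigma[UR]=[UR]\quad\text{for $U$ a coordinate subspace},\qquad
\sigma[\ell R]=[\ell\,\alpha(R)]\quad\text{for }\ell\in\Lambda.
\]
The map $f\mapsto f\circ\sigma$ is an isomorphism between the rings of all integer-valued functions on these two sets. It therefore suffices to show that $f$ satisfies (B1)--(B4) for $G_b$ if and only if $f\circ\sigma$ satisfies them for $G_a$.

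Conditions (B1) and (B4) involve only straight classes and do not mention $a$ or $b$. The two versions of (B2) correspond to each other because $\alpha$ is an isomorphism of groups.

For (B3), it is enough to check that $\sigma[UR]=[UR]$ for all $U\leqslant P$ and all $R\leqslant Z$. We may assume that $U$ is oblique. Choose $g\in X$ with ${}^gU=\ell\in\Lambda$. This element acts on $P$ by $\diag(1,\zeta^{y(g)})$ in both groups, so $[UR]=[\ell\,{}^gR]$ holds in both groups. Since ${}^gR\leqslant Z$, we have $\alpha({}^gR)={}^gR$, and the claim follows.
\end{proof}

The poset, by contrast, remembers where $S_a$ lies in $Q$.

\begin{prop}\label{prop:recognize}
Suppose that $Q$ is a $q$-group, for a prime $q$, which cannot be generated by two elements. Then any isomorphism of posets $\theta\colon\Sub(G_a)/G_a\to\Sub(G_b)/G_b$ restricts to an automorphism of $\Sub(Q)/Q$ sending $[S_a]$ to $[S_b]$. If $\theta$ is an isomorphism of tables of marks, then it also preserves the set $\{[X],[Y]\}$.
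\end{prop}
\begin{proof}
An oblique class lies strictly below $[PS_a]\neq[G_a]$, so it is not a coatom. The coatoms of $\Sub(G_a)/G_a$ are therefore $[P_1Q]$, $[P_2Q]$, and one class $[PM]$ for each maximal subgroup $M$ of $Q$. Note that each such $M$ is normal in $Q$. The atoms are $[P_1]$, $[P_2]$, the classes $[\ell]$ for $\ell\in\Lambda$, and the classes $[C]$ with $C\leqslant Q$ of order $q$.

Define the \emph{defect} of an atom to be the number of coatoms which do not lie above it. Each $[P_i]$ has defect $1$ and each $[\ell]$ has defect $2$. The defect of $[C]$ is the number of maximal subgroups of $Q$ not containing $C$. This is $0$ if $C\leqslant\Phi(Q)$, and otherwise it is $[Q:\Phi(Q)]/q\geqslant q^2\geqslant4$. We can now describe the relevant classes in terms of the order alone.
\begin{itemize}
\item $\Sub(Q)/Q$ consists of the classes above no atom of defect $1$ or $2$.
\item The oblique classes are those above some atom of defect $2$ and no atom of defect $1$.
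\item $[S_a]$ is the largest element of $\Sub(Q)/Q$ lying below an oblique class.
\end{itemize}
The same descriptions hold for $G_b$, which proves the first statement.

For the second, $\theta$ permutes $[P_1Q]$ and $[P_2Q]$, since these are the coatoms above $[Q]$. As a $Q$-set, $G_a/P_2Q$ is isomorphic to $P_1$. So for $R\leqslant Q$, the mark $\mk([R],[P_2Q])$ is $p$ if $R\leqslant X$ and is $1$ otherwise. Thus $[X]$ is the largest element of $\Sub(Q)/Q$ with mark $p$ on $G_a/P_2Q$. In the same way $[P_1Q]$ determines $[Y]$, and likewise in $G_b$.
\end{proof}

\section{Examples of isomorphic Burnside rings}\label{sec:examples}

We now apply these criteria to two kinds of group $Q$. For the first, the subgroups $S_a$ differ in how $Q$ fuses their subgroups. For the second there is no fusion, and they differ by a cross-ratio.

\subsection{Groups distinguished by fusion}\label{sec:fusion}

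Let $q$ be a prime, let $k\geqslant1$, and put $r=q^k$ and $n=r^2$. Fix a prime $p\equiv1\pmod n$; there are infinitely many by Dirichlet's theorem. Since $1+r^3$ has order $r$ in $(\Z/r^4)^\times$, the group
\[
Q=\gen{s\mid s^{r^2}=1}\times\gen{t,u\mid t^{r^4}=u^r=1,\ utu^{-1}=t^{1+r^3}}
\]
has order $r^7$. The elements $s$ and $t^r$ are central. Put
\[
w=t^ru,\qquad z=t^{r^3}.
\]
Then $w^r=t^{r^2}$, so $w$ has order $r^3$ and $w^{r^2}=z$. We also have $t^{-1}ut=uz$. The quotient $Q/\gen z\cong C_{r^2}\times C_{r^3}\times C_r$ needs three generators, so Proposition~\ref{prop:recognize} applies.

Define $(x,y)\colon Q\to(\Z/r^2)^2$ by
\[
s\mapsto(1,1),\qquad t\mapsto(0,-1),\qquad u\mapsto(0,r).
\]
This respects the relations and is surjective. Its kernel has order $r^3$ and contains $w$, so $Z=\gen w$.

\begin{lemma}\label{lem:fusion}
Let $c\in\Z$, and put $a=1+rc$ and $s_c=su^c$. Then
\[
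S_a=\gen w\times\gen{s_c}\cong C_{r^3}\times C_{r^2}.
\]
Let $\tau$ be the automorphism of $S_a$ with $\tau(w)=w$ and $\tau(s_c)=s_cz$. Then the $Q$-conjugacy classes of subgroups of $S_a$ are the orbits of $\gen{\tau^c}$ on $\Sub(S_a)$.
\end{lemma}
\begin{proof}
The element $s_c$ has order $r^2$ and commutes with $w$. Its image $(1,a)$ has order $r^2$ and generates $S_a/Z$. This gives the direct product decomposition. The automorphism $\tau$ is well defined because $z\in\gen w$ has order $r$.

Both $s$ and $u$ centralize $S_a$, while conjugation by $t^{-1}$ sends $w$ to $wz$ and $s_c$ to $s_cz^c$. The power map $v\mapsto v^{1+r^2}$ of $S_a$ sends $w$ to $wz$ and fixes $s_c$. So conjugation by $t^{-1}$ is this power map followed by $\tau^c$. The power map is an automorphism which fixes every subgroup, and the result follows.
\end{proof}

\begin{theorem}\label{thm:lossy}
The $k+1$ groups $G_{1+rc}$ with $c\in\{1,q,\dots,q^k\}$ have order $p^2q^{7k}$ and isomorphic Burnside rings. Their posets of conjugacy classes of subgroups are pairwise non-isomorphic, and hence so are their tables of marks.
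\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fusion}, the assignment $w\mapsto w$, $s_c\mapsto s_{c'}$ is an isomorphism $S_{1+rc}\to S_{1+rc'}$ which is the identity on $Z$. So the Burnside rings are isomorphic by Theorem~\ref{thm:switch}.

These isomorphisms commute with $\tau$, so we may regard $\tau$ as an automorphism of a single group $A\cong C_{r^3}\times C_{r^2}$. Let $\nu(c)$ be the number of orbits of $\gen{\tau^c}$ on $\Sub(A)$. By Lemma~\ref{lem:fusion}, this is the number of elements $\xi\leqslant[S_{1+rc}]$ of $\Sub(Q)/Q$. By Proposition~\ref{prop:recognize}, it is therefore enough to prove that
\[
\nu(1)<\nu(q)<\dots<\nu(q^k).
\]
The partition into $\gen{\tau^{qc}}$-orbits refines the partition into $\gen{\tau^c}$-orbits, and we need the refinement to be strict when $c<r$. The subgroups $\gen{s_cz^j}$ for $j\in\Z/r$ are distinct, since $s_cz^j$ is the only element of $\gen{s_cz^j}$ on which $x$ takes the value $1$. The automorphism $\tau$ permutes them in an $r$-cycle. They therefore form exactly $c$ orbits under $\gen{\tau^c}$ for each divisor $c$ of $r$, which gives strictness.
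\end{proof}

\begin{remark}
The invariant $\nu(c)$ measures loss in the sense of~\cite{bmo}. Let $a=1+rc$ and $H=\ell S_a$. The normalizer of $H$ lies in $PS_a$, whose image in $Q$ is Abelian, so it conjugates no two distinct subgroups of $S_a$. In $G_a$, however, these subgroups fall into $\nu(c)$ classes.
\end{remark}

\subsection{The groups of order 3200}

Now take $r=2$, $p=5$ and $\zeta=2$. Then $G_1$ and $G_3$ are the groups $G^+$ and $G^-$ of \eqref{eq:small}, with $S^+=S_1$ and $S^-=S_3$. They correspond to $c=2$ and $c=1$ in Theorem~\ref{thm:lossy}, so they already answer Question~\ref{q:main}. In this case a count of entries is enough to separate the two tables.

\begin{prop}\label{prop:count}
The table of marks of $G^+$ has exactly two more non-zero entries than that of $G^-$.
\end{prop}
\begin{proof}
We count the pairs of classes $\xi\leqslant\eta$ using Lemma~\ref{lem:classes}. Here $\Lambda$ has a single element $\ell$. The two groups have equally many pairs of straight classes. They also have equally many pairs of oblique classes, since $S^+\cong S^-$. The remaining pairs have the form $[R']\leqslant[\ell R]$ or $[\ell R]\leqslant[PR']$, and their number is
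\[
\sum_{R\leqslant S^\pm}\bigl(d(R)+e(R)\bigr).
\]
Here $d(R)$ and $e(R)$ count the classes $[R']\in\Sub(Q)/Q$ with $[R']\leqslant[R]$ and with $[R']\geqslant[R]$, respectively.

Write $s^+=s$ and $s^-=su$, and recall that $w^2=t^4$ and $z=t^8$. A subgroup containing $z$ is normal in $Q$, because $Q/\gen z$ is Abelian. A subgroup of $S^\pm$ not containing $z$ meets $\gen w$ trivially, so it is the graph of a homomorphism from a subgroup of $\gen{s^\pm}$ to $\gen w$. Hence it is one of the three central subgroups $1$, $\gen{s^2}$, $\gen{s^2z}$, or one of
\[
L_j^\pm=\gen{s^\pm t^{4j}},\qquad j\in\Z/4.
\]

We first sum $d$. The subgroups $L_j^+$ are central, so $d(R)=|\Sub(R)|$ for all $R\leqslant S^+$. In $S^-$, the only classes with more than one member are $\{L_0^-,L_2^-\}$ and $\{L_1^-,L_3^-\}$. Each of these pairs generates a subgroup $L_j^-\gen z$ with quotient $S^-/L_j^-\gen z\cong C_4$, so each pair lies in exactly three subgroups $R\leqslant S^-$. The sum of $d$ over $\Sub(S^-)$ is thus $6$ less than the sum over $\Sub(S^+)$.

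We next sum $e$. Write $e=e'+e''$, where $e'$ counts the classes $[R']$ with $z\in R'$. Then $e'(R)$ is the number of subgroups of $Q/\gen z\cong C_4\times C_8\times C_2$ containing the image of $R$. This quotient has an automorphism fixing $t$ and $u$ and sending $s$ to $su$. It is compatible with the isomorphism $S^+\to S^-$ given by $w\mapsto w$, $s\mapsto su$, so the two sums of $e'$ agree.

The function $e''$ vanishes on subgroups containing $z$, and the three central subgroups listed above occur in both sums. It remains to compute $e''(L_j^\pm)$. A subgroup not containing $z$ meets $\gen t$ trivially, so it embeds in $Q/\gen t\cong C_4\times C_2$. If it properly contains $L_j^\pm$, it is therefore a complement to $\gen t$. Since $(st^i)^4=t^{4i}$ and $(ut^i)^2=t^{10i}$, the complements are the eight subgroups
\[
F_{j,\epsilon}=\gen{st^{4j},uz^\epsilon},\qquad j\in\Z/4,\quad\epsilon\in\Z/2.
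\]
They form four conjugacy classes $\{F_{j,0},F_{j,1}\}$. The complements containing $L_j^+$ are $F_{j,0}$ and $F_{j,1}$, which are conjugate. Those containing $L_j^-$ are $F_{j,0}$ and $F_{j+2,1}$, which are not. Thus $e''(L_j^+)=2$ and $e''(L_j^-)=3$, and the sum of $e$ over $\Sub(S^-)$ is $4$ more than the sum over $\Sub(S^+)$. Altogether $G^-$ has $6-4=2$ fewer pairs than $G^+$.
\end{proof}

\subsection{Lossless groups}

One might hope to rescue Question~\ref{q:main} by restricting to lossless groups, or by assuming that the posets are isomorphic as well. We now show that the answer is still no under both assumptions together.

\begin{lemma}\label{lem:lossless}
If the group $Q$ in Definition~\ref{defn:family} is Abelian, then $G_a$ is lossless.
\end{lemma}
\begin{proof}
Let $K,K'\leqslant H$ be conjugate in $G_a$, and put $U=H\cap P$. If $U=P$, then $H$ is normal and we are done. Otherwise $|U|\leqslant p$. The subgroups $K$ and $K'$ have the same image in $Q$, so $KU=K'U$. They also have the same order. Thus either both contain $U$ and they are equal, or both are complements to $U$ in $KU$. In the latter case they are conjugate in $KU\leqslant H$ by the Schur--Zassenhaus theorem.
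\end{proof}

Let $n=q\geqslant5$ be prime, let $p\equiv1\pmod q$ be prime, and take
\[
Q=\Z/q^2\times\Z/q\times\Z/q,\qquad x(i,j,l)=j,\qquad y(i,j,l)=(i+j)\bmod q.
\]
Then $Z$ is generated by $(q,0,0)$ and $(0,0,1)$, and $S_a$ is defined by $i\equiv(a-1)j\pmod q$.

\begin{theorem}\label{thm:lossless}
For $a\in\FF_q\smallsetminus\{0,1\}$, the groups $G_a$ are lossless of order $p^2q^4$. They have isomorphic Burnside rings and isomorphic posets of conjugacy classes of subgroups. If $G_a$ and $G_b$ have isomorphic tables of marks, then $b=a^{\pm1}$. In particular, at least $(q-1)/2$ different tables occur.
\end{theorem}
\begin{proof}
The groups are lossless by Lemma~\ref{lem:lossless}. Given $a$ and $b$, put $\kappa=(b-1)^{-1}-(a-1)^{-1}\in\FF_q$. The automorphism
\[
\beta(i,j,l)=(i,j+\kappa i,l)
\]
of $Q$ is the identity on $Z$ and carries $S_a$ onto $S_b$. Hence $B(G_a)\cong B(G_b)$ by Theorem~\ref{thm:switch}. As $Q$ is Abelian, Lemma~\ref{lem:classes} says that the classes listed in Corollary~\ref{cor:classes} are ordered by inclusion of $U$ and inclusion of $R$. So $[UR]\mapsto[U\beta(R)]$ is an isomorphism of posets.

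Now suppose that the tables of marks are isomorphic. Proposition~\ref{prop:recognize} gives an automorphism $\theta$ of the lattice $\Sub(Q)$ which sends $S_a$ to $S_b$ and preserves $\{X,Y\}$. It fixes $Z=X\cap Y$. It fixes $\Phi(Q)$, the meet of the coatoms. It also fixes $S_1$, which consists of the elements of order dividing $q$ and so is the join of the atoms.

Thus $\theta$ acts on the lattice of subspaces of $Q/\Phi(Q)\cong\FF_q^3$. By the fundamental theorem of projective geometry, this action is induced by a semilinear bijection, which is linear because $q$ is prime. This map preserves $Z/\Phi(Q)$, so it descends to $Q/Z\cong\FF_q^2$. In the coordinates $(x,y)$, the descended map permutes the two axes and preserves the line $y=x$. It is therefore a scalar multiple of the identity or of the coordinate swap, and it sends the line $y=ax$ to the line $y=a^{\pm1}x$. Hence $b=a^{\pm1}$. Finally, inversion has $(q-1)/2$ orbits on $\FF_q\smallsetminus\{0,1\}$.
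\end{proof}

\section{Consequences for \texorpdfstring{$N_\infty$}{N-infinity} operads}\label{sec:operads}

In this section we show that the groups of Theorem~\ref{thm:lossy} are also distinguished by their $N_\infty$ operads, in the sense of Blumberg--Hill~\cite{blumberghill}. We begin by recalling the combinatorial model from~\cite{bbr,rubin}.

\begin{defn}
A \emph{$G$-transfer system} is a partial order $\to$ on $\Sub(G)$ which refines inclusion, is invariant under conjugation, and is closed under restriction: if $K\to H$ and $L\leqslant H$, then $K\cap L\to L$. These form a lattice $\Tr(G)$ under inclusion, in which meets are intersections.
\end{defn}

The homotopy category of $G$-$N_\infty$ operads is equivalent to the poset $\Tr(G)$; see~\cite[Theorem 3.6]{fooqw} and the references there. Luo--Rognerud proved that a finite lattice with no group action can be recovered from its lattice of transfer systems~\cite{luo}. We need a version of this which allows for conjugation.

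Let $\Ar(G)$ be the set of conjugacy classes $[K,H]$ of pairs of subgroups $K<H$. We order it by declaring $[K,H]\leqslant[K',H']$ when ${}^gK\leqslant K'$ and ${}^gH\leqslant H'$ for some $g\in G$. Omitting the identity relations, we regard a transfer system as a subset of $\Ar(G)$. The next lemma is the equivariant form of the description of the spine in~\cite{luo}.

\begin{lemma}\label{lem:spine}
The transfer systems which lie on a chain of greatest length in $\Tr(G)$ are exactly the down-sets of $\Ar(G)$.
\end{lemma}
\begin{proof}
A non-trivial restriction of $[K,H]$ lies below $[K,H]$, and so does a composite $[L,H]$ with $L<K$. Hence every down-set is a transfer system. It follows that the greatest length of a chain is $|\Ar(G)|$, and that every down-set lies on a chain of this length.

Conversely, a chain of this length adds the elements of $\Ar(G)$ one at a time. Let $K<L<H$. Then $[K,L]$ is added before $[K,H]$, because it is a restriction of it. If $[L,H]$ were also added before $[K,H]$, then the term of the chain just before $[K,H]$ is added would not be transitive. So the three classes are added in the order $[K,L]$, $[K,H]$, $[L,H]$. After choosing representatives, any relation $[K,H]\leqslant[K',H']$ factors through $[K,H']$. Therefore smaller elements of $\Ar(G)$ are always added first, and each term of the chain is a down-set.
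\end{proof}

\begin{prop}\label{prop:recover}
Consider the following condition on a non-trivial group.
\begin{itemize}
\item[$(\star)$] Any proper subgroup which contains a conjugate of every subgroup of prime order lies in a proper normal subgroup.
\end{itemize}
If $G$ and $G'$ satisfy $(\star)$ and $\Tr(G)\cong\Tr(G')$, then $\Sub(G)/G\cong\Sub(G')/G'$.
\end{prop}
\begin{proof}
For $e\in\Ar(G)$, let $\JJ_e$ be the down-set $\{e'\mid e'\not\geqslant e\}$. The map $e\mapsto\JJ_e$ identifies $\Ar(G)$ with the poset of meet-irreducible elements in the lattice of down-sets. By Lemma~\ref{lem:spine}, the abstract lattice $\Tr(G)$ therefore determines the poset $\Ar(G)$ together with the elements $\JJ_e\in\Tr(G)$. The elements $e\leqslant[1,G]$ are the classes $[1,H]$, and they form a copy of $\Sub(G)/G$ without its least element. So it suffices to characterize $[1,G]$.

Let $E$ be the set of those $e\in\Ar(G)$ which lie above every minimal element of $\Ar(G)$, and for which $\JJ_e$ is meet-irreducible in the whole lattice $\Tr(G)$. We claim that $[1,G]$ is the least element of $E$.

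The minimal elements of $\Ar(G)$ are the classes $[1,C]$ with $C$ of prime order, and $[1,G]$ lies above all of them. The system $\JJ_{[1,G]}$ consists of the classes $[K,H]$ with $H\neq G$. Any strictly larger transfer system contains $1\to K\to G$ for some $K<G$, and hence contains $[1,G]$. So $\JJ_{[1,G]}$ is meet-irreducible, and $[1,G]\in E$.

Now let $e=[K,H]\in E$, and suppose that $H\neq G$. By $(\star)$, $H$ lies in a proper normal subgroup $N$. Let $\RR$ be the relation consisting of the pairs $L\leqslant M$ such that $L\cap N\to M\cap N$ in $\JJ_e$, allowing equality. It inherits each transfer system axiom from $\JJ_e$, and it contains $\JJ_e$ by closure under restriction. It contains $[N,G]$, which is not in $\JJ_e$ since $[N,G]\geqslant e$. It does not contain $e$, since $H\leqslant N$. Thus $\JJ_e$ is the intersection of the strictly larger transfer systems $\RR$ and $\JJ_e\cup\{e\}$, contradicting $e\in E$. Hence $H=G$, and so $e\geqslant[1,G]$ as claimed.
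\end{proof}

\begin{corollary}\label{cor:operads}
The $k+1$ groups of Theorem~\ref{thm:lossy} have isomorphic Burnside rings and pairwise non-isomorphic lattices of homotopy classes of $N_\infty$ operads.
\end{corollary}
\begin{proof}
A subgroup of $G_a$ containing conjugates of the normal subgroups $P_1$ and $P_2$ contains $P$. If it is proper, it lies in a proper normal subgroup, because $G_a/P$ is a $q$-group. So $(\star)$ holds, and the result follows from Proposition~\ref{prop:recover} and Theorem~\ref{thm:lossy}.
\end{proof}

\section{Prospects for \texorpdfstring{$p$}{p}-groups}\label{sec:pgroups}

The orders of our examples have exactly two prime divisors, and the method needs both. The oblique classes can be moved because, for $R\not\leqslant Z$, the inclusions $R<\ell R<PR$ are not subnormal and so impose no congruence in Lemma~\ref{lem:dress}. In a $p$-group every inclusion is subnormal, so a counterexample would need a different mechanism. We have not settled this case, and we do not claim that $3200$ is the least possible order.

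\begin{question}
Do finite $p$-groups with isomorphic Burnside rings have isomorphic tables of marks?
\end{question}

\begin{thebibliography}{HMRV09}

\bibitem[BBR21]{bbr}
S.~Balchin, D.~Barnes, and C.~Roitzheim, \emph{$N_\infty$-operads and associahedra}, Pacific J. Math. \textbf{315} (2021).

\bibitem[BMO23]{bmo}
S.~Balchin, E.~MacBrough, and K.~Ormsby, \emph{Lifting $N_\infty$ operads from conjugacy data}, Tunis. J. Math. \textbf{5} (2023).

\bibitem[BH15]{blumberghill}
A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015).

\bibitem[BG22]{boltje}
R.~Boltje and B.~Garc\'ia, \emph{Groups with isomorphic fibered Burnside rings}, arXiv:2209.11692.

\bibitem[BrH95]{brandl}
R.~Brandl and T.~Huckle, \emph{On the isomorphism problem for Burnside rings}, Proc. Amer. Math. Soc. \textbf{123} (1995).

\bibitem[tD79]{tomdieck}
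T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem[FOO+22]{fooqw}
E.~E. Franchere, K.~Ormsby, A.~M. Osorno, W.~Qin, and R.~Waugh, \emph{Self-duality of the lattice of transfer systems via weak factorization systems}, Homology Homotopy Appl. \textbf{24} (2022).

\bibitem[HMRV09]{hmrv}
L.~Huerta-Aparicio, A.~Molina-Rueda, A.~G. Raggi-C\'ardenas, and L.~Valero-Elizondo, \emph{On some invariants preserved by isomorphisms of tables of marks}, Rev. Colombiana Mat. \textbf{43} (2009).

\bibitem[Kim91]{kimmerle}
W.~Kimmerle, \emph{Beitr\"age zur ganzzahligen Darstellungstheorie endlicher Gruppen}, Bayreuth. Math. Schr. \textbf{36} (1991).

\bibitem[KLR08]{klr}
W.~Kimmerle, F.~Luca, and A.~G. Raggi-C\'ardenas, \emph{Irreducible components and isomorphisms of the Burnside ring}, J. Group Theory \textbf{11} (2008).

\bibitem[KR95]{kr}
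W.~Kimmerle and K.~W. Roggenkamp, \emph{Automorphisms of Burnside rings}, in Groups '93 Galway/St Andrews, Vol.~2, Cambridge Univ. Press, 1995.

\bibitem[LS23]{lishi}
Y.~Li and W.~Shi, \emph{A note on Thompson problem}, arXiv:2303.09460.

\bibitem[LR24]{luo}
Y.~Luo and B.~Rognerud, \emph{On the lattice of the weak factorization systems on a finite lattice}, arXiv:2410.06182.

\bibitem[Nic78]{nicolson}
D.~M. Nicolson, \emph{The orbit of the regular $G$-set under the full automorphism group of the Burnside ring of a finite group $G$}, J. Algebra \textbf{51} (1978).

\bibitem[RV04]{rv04}
A.~G. Raggi-C\'ardenas and L.~Valero-Elizondo, \emph{Normalizing isomorphisms between Burnside rings}, J. Algebra \textbf{277} (2004).

\bibitem[RV05]{rv05}
A.~G. Raggi-C\'ardenas and L.~Valero-Elizondo, \emph{Groups with isomorphic Burnside rings}, Arch. Math. \textbf{84} (2005).

\bibitem[Rub21]{rubin}
J.~Rubin, \emph{Detecting Steiner and linear isometries operads}, Glasg. Math. J. \textbf{63} (2021).

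\bibitem[Seg71]{segal}
G.~B. Segal, \emph{Equivariant stable homotopy theory}, in Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, Gauthier-Villars, 1971.

\bibitem[Th\'e88]{thevenaz}
J.~Th\'evenaz, \emph{Isomorphic Burnside rings}, Comm. Algebra \textbf{16} (1988).

\end{thebibliography}

\end{document}
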